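\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\U}{\mathcal{U}}
\newcommand{\Vz}{\mathsf{V}^0}
\newcommand{\Vinf}{\mathsf{V}^\infty}
\newcommand{\Vs}{\mathsf{V}'}
\newcommand{\Vcat}{\mathcal{V}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\supc}[2]{\mathsf{sup}\,#1\,#2}
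\newcommand{\isit}{\mathsf{is\mbox{-}iterative}}
\newcommand{\inj}{\rightarrowtail}
\newcommand{\up}{{\uparrow}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Iterative Sets as a Model of Type Theory:\\ A Proof by Cardinal Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gratzer, Gylterud, M\"ortberg and Stenholm showed that, internally to Homotopy
Type Theory and Univalent Foundations, the category of iterative sets carries a
model of extensional type theory. Most of the work lies in closing the type
$\Vz$ of iterative sets under the type formers, which they do by verifying
several set-theoretic encodings separately. We give a simpler, self-contained
proof built around one lemma: if the sum of a family over a small type injects
into $\Vz$, then so does its product. Starting from the empty set and
singletons, three uses of this lemma give tagged unions, ordered pairs and
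dependent functions. No characterization of the identity types of W-types is
needed. The category, its types and terms, the definitional decoding and the
assumptions are those of the original theorem.
\end{abstract}

\section{Introduction}

Set theory and type theory interpret each other. Sets can be read as
well-founded trees in Martin-L\"of type theory (MLTT) \citep{Aczel78}, and types
can be read as families of sets \citep{Hofmann97}. The second reading meets an
obstacle when it is carried out inside Homotopy Type Theory and Univalent
Foundations (HoTT/UF). In a category with families (CwF) \citep{Dybjer96}, the
types over a context have to form an h-set, whereas by univalence the h-sets of a
universe do not. One needs an h-set of \emph{codes} for h-sets, closed under the
type formers.

\citet{GGMS24} use the first reading to repair the second. Their codes are the
iterative sets $\Vz$ of \citet{Gylterud18}, the trees in which no node has a
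repeated branch. Their main theorem is that the resulting category $\Vcat$ models
extensional type theory with the standard connectives. Once the codes are in
place, the model is the naive one. A small type has a code when it embeds into
$\Vz$, so the substance of the theorem is to find an embedding for every type
former. They take these from set theory (Wiener pairs, graphs, von Neumann
numerals, equivalence classes), and each comes with its own verification.

We argue instead by comparing sizes. Write $X\preceq Y$ when we have an injection
from $X$ to $Y$. For a small type $A$ and any family $B$ over it,
\[
  \sum_{a:A}B\,a\preceq\Vz \quad\Longrightarrow\quad \prod_{a:A}B\,a\preceq\Vz .
\]
This is the familiar passage from a function to its graph. In this form, however,
it does not presuppose ordered pairs in $\Vz$, and so it can be used to construct
them. The empty set and the singletons give $\one+\Vz\preceq\Vz$, hence
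$\two+\Vz\preceq\Vz$. Turning a sum into a product twice, we get
\[
  \two+\Vz\preceq\Vz
  \quad\Longrightarrow\quad
  \Vz+\Vz\simeq\two\times\Vz\preceq\Vz
  \quad\Longrightarrow\quad
  \Vz\times\Vz\preceq\Vz .
\]
The last two inequalities give closure under $+$ and $\Sigma$, and a third use of
the implication gives closure under $\Pi$.

\subsection{Meta-theory and assumptions}

We work in the theory used by \citet{GGMS24}. This is intensional MLTT with $\Pi$-
and $\Sigma$-types (with definitional $\eta$), W-types, identity types, binary
sums, the types $\zero$, $\one$, $\two$, $\N$, and cumulative univalent universes
closed under these. We write $0,1$ for the elements of $\two$ and $\equiv$ for
definitional equality. We fix a universe $\U$ and call its types \emph{small}.
Other types live in the next universe. Set quotients and universes below $\U$ are
assumed only where they are mentioned. We use no truncation, resizing, excluded
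middle or choice, and ``there is'' always means a $\Sigma$-type.

Besides elementary facts about $\Sigma$-types, subtypes, h-propositions and
h-sets, we use the following from the HoTT Book \citep{HoTT13}.
\begin{itemize}
\item Univalence implies function extensionality (Section~4.9). It also implies
  equivalence induction (Corollary~5.8.5): a statement about all equivalences
  between small types holds if it holds for the identity maps.
\item A type is an h-set if it has a reflexive, h-proposition valued relation
  which implies identity (Theorem~7.2.2).
\item A map is an embedding if and only if its fibers are h-propositions
  (Lemma~7.6.2).
\end{itemize}

An \emph{injection} $f:X\inj Y$ is a map for which $f\,x=f\,x'$ implies $x=x'$,
with no coherence required. Embeddings are injections, and composites and binary
sums of injections are injections. If $Y$ is an h-set, an injection $f:X\inj Y$ is
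an embedding, since two points of a fiber have equal first components and their
second components lie in h-propositions. In that case $X$ is an h-set too, by the
second fact above applied to the relation $f\,x=f\,x'$.

\subsection{Contributions}

We prove the main theorem of \citet{GGMS24}, stated below as
Theorem~\ref{thm:main}, without appealing to any earlier result about iterative
sets. Section~\ref{sec:v} recalls $\Vz$ and shows that it is an h-set.
Section~\ref{sec:universe} contains the new argument, which closes $\Vz$ under the
type formers. It also covers W-types, and shows that lifting between universes
commutes with all codes. Sections~\ref{sec:cat} and~\ref{sec:cwf} assemble the
category and the model in the usual way. Section~\ref{sec:related} lists the steps
of the earlier proof that are no longer needed and the ideas that we borrow.

\section{The type \texorpdfstring{$\Vz$}{V0} and set formation}
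\label{sec:v}

\begin{definition}[\citealp{Gylterud18}]
Let $\Vinf:=\W_{A:\U}A$ be the type of \emph{trees}. For $x\equiv\supc{A}{f}$ put
$\El\,x:=A$ and $\widetilde x:=f$. Define
\[
  \isit(\supc{A}{f}) := (f\text{ is an embedding})\times\prod_{a:A}\isit(f\,a),
  \qquad
  \Vz:=\sum_{x:\Vinf}\isit\,x .
\]
\end{definition}

By induction on $x$, the type $\isit\,x$ is an h-proposition. So $\Vz$ is a
subtype of $\Vinf$, and we leave the inclusion implicit. Each $x:\Vz$ comes with
an injection $\widetilde x:\El\,x\inj\Vz$ that lists its members.

For trees $x$ and $y$, define
$x\subseteq y:=\prod_{a:\El\,x}\sum_{b:\El\,y}\widetilde y\,b=\widetilde x\,a$.
This relation is reflexive, so by path induction equal trees have the same
members:
\begin{equation}\label{eq:M}\tag{M}
  \text{if }x=y,\text{ then for each }a:\El\,x\text{ there is }b:\El\,y
  \text{ with }\widetilde y\,b=\widetilde x\,a .
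\end{equation}
For iterative sets the converse holds as well.

\begin{proposition}\label{prop:set}
If $x,y:\Vz$ satisfy $x\subseteq y$ and $y\subseteq x$, then $x=y$. The type $\Vz$
is an h-set, and so is $\El\,x$ for every $x:\Vz$.
\end{proposition}
\begin{proof}
Let $x\equiv\supc{A}{f}$ and $y\equiv\supc{B}{g}$. The inclusions provide
$u:A\to B$ and $v:B\to A$ with $g\circ u\sim f$ and $f\circ v\sim g$. As $f$ and
$g$ are injective, $u$ and $v$ are mutually inverse. By equivalence induction we
may assume that $u$ is the identity. Then $f=g$, and so $x=y$.

The type $x\subseteq y$ is a product of fibers of the embedding $\widetilde y$,
hence an h-proposition. Mutual inclusion is therefore a reflexive h-propositional
relation implying identity, and $\Vz$ is an h-set. Finally, $\El\,x$ injects into
$\Vz$.
\end{proof}

In particular, every injection into $\Vz$ is an embedding. This justifies the next
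definition.

\begin{definition}[Set formation]
For a small type $A$ and $f:A\inj\Vz$, let $\{f\,a\mid a:A\}$ be the iterative set
with tree $\supc{A}{f}$. We write $\emptyset$, $\{x\}$ and $\{x,y\}$ when $A$ is
$\zero$, $\one$ and $\two$ respectively.
\end{definition}

By construction,
\begin{equation}\label{eq:decode}
  \El\,\{f\,a\mid a:A\}\equiv A .
\end{equation}
Pointwise equal injections on $A$ form equal sets, by function extensionality.

\section{\texorpdfstring{$\Vz$}{V0} as a Tarski universe}
\label{sec:universe}

Call a type $X$ \emph{representable} if we have an injection $e:X\inj\Vz$. If $X$
is also small, then $\{e\,x\mid x:X\}$ is a \emph{code} for $X$, which decodes to
$X$ definitionally by~\eqref{eq:decode}. It matters that large types, such as
$\Vz$ itself, may be representable too. Until Section~\ref{sec:lift}, we use only
that $\Vz$ is an h-set with an operation of set formation satisfying~\eqref{eq:M}.

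\subsection{From sums to products}

\begin{lemma}[Graph lemma]\label{lem:graph}
Let $A$ be a small type, $B$ a family of types of any size over $A$, and
$e:\sum_{a:A}B\,a\inj\Vz$. Then
\[
  s\mapsto\{e(a,s\,a)\mid a:A\}
\]
is an injection $\prod_{a:A}B\,a\inj\Vz$.
\end{lemma}
\begin{proof}
The map $a\mapsto e(a,s\,a)$ is injective, because $e$ is injective and the first
projection recovers $a$. So the set can be formed. Suppose that $s$ and $t$ give
the same set, and let $a:A$. By~\eqref{eq:M} and injectivity of $e$, there is $a'$
with $(a',t\,a')=(a,s\,a)$. The property $P(c,b):=(b=t\,c)$ holds of the first
pair, hence of the second. Thus $s\,a=t\,a$ for all $a$, and $s=t$.
\end{proof}

\begin{proposition}\label{prop:pair}
The types $\one+\Vz$, $\two\times\Vz$ and $\Vz\times\Vz$ are representable.
\end{proposition}
\begin{proof}
Send the point of $\one$ to $\emptyset$, and $x:\Vz$ to $\{x\}$. By~\eqref{eq:M},
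$\{x\}=\emptyset$ is absurd and $\{x\}=\{y\}$ implies $x=y$. So this is an
injection $\one+\Vz\inj\Vz$. Using it twice gives
\[
  \two+\Vz\simeq\one+(\one+\Vz)\inj\one+\Vz\inj\Vz .
\]
For $A:=\two$, Lemma~\ref{lem:graph} says that $X\times Y$ is representable
whenever $X+Y$ is. Hence $\two\times\Vz$ is representable. This type is equivalent
to $\Vz+\Vz$, so $\Vz\times\Vz$ is representable as well.
\end{proof}

We write $\tau:\two\times\Vz\inj\Vz$ and $\pair{-}{-}:\Vz\times\Vz\inj\Vz$ for the
resulting injections. In terms of the numerals $\underline 0:=\emptyset$ and
$\underline{n+1}:=\{\underline n\}$, they unfold to
\begin{equation}\label{eq:pair}
  \tau(b,x)=\{\underline b,\{\{x\}\}\},
  \qquad
  \pair{x}{y}=\{\tau(0,x),\tau(1,y)\}.
\end{equation}
Later on, we need only the fact that these expressions are built by set formation.

\subsection{Basic types and type formers}

\begin{proposition}\label{prop:basic}
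Every h-proposition is representable, and so are $\two$ and $\N$.
\end{proposition}
\begin{proof}
On an h-proposition, the constant map with value $\emptyset$ is injective. For
$\two$ and $\N$, use the numerals. That $\underline m=\underline n$ implies $m=n$
follows by induction on $m$ and cases on $n$, from the injectivity of
$\one+\Vz\inj\Vz$.
\end{proof}

\begin{proposition}\label{prop:formers}
Let $i:A\inj\Vz$, $k:C\inj\Vz$, and $j_a:B\,a\inj\Vz$ for $a:A$. The following
maps into $\Vz$ are injections:
\begin{enumerate}
\item on $A+C$, the map $\mathsf{inl}\,a\mapsto\tau(0,i\,a)$,
  $\mathsf{inr}\,c\mapsto\tau(1,k\,c)$;
\item on $\sum_{a:A}B\,a$, the map $(a,b)\mapsto\pair{i\,a}{j_a\,b}$;
\item on $\prod_{a:A}B\,a$, if $A$ is small, the map
  $s\mapsto\{\pair{i\,a}{j_a(s\,a)}\mid a:A\}$;
\item on $\W_{a:A}B\,a$, if each $B\,a$ is small, the map $w$ defined by
  \[
    w(\supc{a}{t}):=\pair{i\,a}{\{\pair{j_a\,b}{w(t\,b)}\mid b:B\,a\}} .
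  \]
\end{enumerate}
\end{proposition}
\begin{proof}
(1) This is the composite $A+C\inj\Vz+\Vz\simeq\two\times\Vz\inj\Vz$.

(2) If $(a,b)$ and $(a',b')$ have the same image, then $i\,a=i\,a'$ and
$j_a\,b=j_{a'}\,b'$. The first equation gives $a=a'$, so by path induction we may
assume $a'\equiv a$. The second then gives $b=b'$.

(3) Apply Lemma~\ref{lem:graph} to (2).

(4) The identity map represents $\Vz$. So (3) and (2) give an injection
$h:\sum_{a:A}(B\,a\to\Vz)\inj\Vz$, and $w$ is defined by the recursion
$w(\supc{a}{t}):=h(a,w\circ t)$. We show by induction on $u\equiv\supc{a}{t}$ that
$w\,u=w\,u'$ implies $u=u'$ for all $u'\equiv\supc{a'}{t'}$. Injectivity of $h$
gives $(a,w\circ t)=(a',w\circ t')$. By path induction on the first component of
this identification, we may assume $a'\equiv a$ and $w\circ t=w\circ t'$. The
induction hypothesis gives $t\,b=t'\,b$ for all $b$, so $u=u'$.
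\end{proof}

\begin{corollary}\label{cor:codes}
$\Vz$ has codes for $\zero$, $\one$, $\two$ and $\N$, and is closed under $+$,
$\Sigma$, $\Pi$, $\W$ and identity types. Every code decodes definitionally.
\end{corollary}
\begin{proof}
For $x:\Vz$, represent $\El\,x$ by $\widetilde x$. Apply
Propositions~\ref{prop:basic} and~\ref{prop:formers}, and form the corresponding
set. The identity types of $\El\,x$ are h-propositions by
Proposition~\ref{prop:set}, so Proposition~\ref{prop:basic} covers them. Decoding
is~\eqref{eq:decode}.
\end{proof}

We mark codes with a superscript $0$. For example, given $x:\Vz$ and
$y:\El\,x\to\Vz$,
\[
  \Pi^0\,x\,y:=\Bigl\{\,
    \{\pair{\widetilde x\,a}{\widetilde{(y\,a)}(s\,a)}\mid a:\El\,x\}
    \Bigm| s:\textstyle\prod_{a:\El\,x}\El(y\,a)\Bigr\}.
\]

\subsection{Set quotients}

Suppose that the ambient theory has set quotients and that its universes are
closed under them. Thus, for small $A$ and $R:A\to A\to\U$, we have a small h-set
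$A/R$ and a map $[-]:A\to A/R$ identifying related elements. They come with the
usual elimination and computation rules for families of small h-sets.

\begin{proposition}\label{prop:quot}
If $A$ is small and $i:A\inj\Vz$, then $A/R$ is representable. Hence $\Vz$ is
closed under set quotients, with definitional decoding.
\end{proposition}
\begin{proof}
Send $c:A/R$ to $\{i\,a\mid(a,p):\sum_{a:A}[a]=c\}$. This set can be formed because
its index type is a small subtype of $A$. If $c$ and $c'$ give the same set,
then~\eqref{eq:M} and injectivity of $i$ yield $\prod_{a:A}([a]=c\to[a]=c')$. The
claim that this implies $c=c'$ is a small h-proposition. We may therefore assume
that $c$ has the form $[a]$, and then the claim is immediate.
\end{proof}

\subsection{Universes}
\label{sec:lift}

Let $\U':\U$ be a smaller universe and let $\Vs$ be its type of iterative sets.
Everything above applies to $\Vs$. Moreover, $\Vs$ is small, since $\U$ is closed
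under W-types.

\begin{proposition}\label{prop:lift}
There is an injection $\up:\Vs\inj\Vz$ with $\El(\up x)\equiv\El\,x$ which commutes
with all the codes above. In particular, $\Vs$ has the code
$\{\up x\mid x:\Vs\}$ in $\Vz$. For three nested universes, the two successive
lifts compose to the direct lift, and lifting preserves the code of the smallest
universe.
\end{proposition}
\begin{proof}
Define $\varphi$ from trees over $\U'$ to trees over $\U$ by
$\varphi(\supc{A}{f}):=\supc{A}{(\varphi\circ f)}$. By induction on
$x\equiv\supc{A}{f}$, we show that if $x$ is iterative then
\begin{enumerate}
\item[(a)] $\varphi\,x=\varphi\,y$ implies $x=y$ for every iterative $y$, and
\item[(b)] $\varphi\,x$ is iterative.
\end{enumerate}
For (a), let $y\equiv\supc{B}{g}$. Applied in both directions, \eqref{eq:M} matches
each $a$ with some $b$, and each $b$ with some $a$, so that
$\varphi(f\,a)=\varphi(g\,b)$. The induction hypothesis turns this into
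$f\,a=g\,b$. Thus $x\subseteq y$ and $y\subseteq x$, and Proposition~\ref{prop:set}
gives $x=y$. For (b), the induction hypothesis shows that $\varphi\circ f$ is an
injection with iterative values. So $\varphi\,x$ is the tree of
$\{\varphi(f\,a)\mid a:A\}$.

Now put $\up x:=\{\varphi(\widetilde x\,a)\mid a:\El\,x\}$, so that
$\El(\up x)\equiv\El\,x$. Writing $x$ as $\supc{A}{f}$ shows $\up x=\varphi\,x$.
Hence $\up$ is injective, and
\begin{equation}\label{eq:lift}
  \widetilde{(\up x)}\,a=\up(\widetilde x\,a),
  \qquad
  \up\{f\,a\mid a:A\}=\{\up(f\,a)\mid a:A\}.
\end{equation}
By the second equation, $\up$ commutes with the numerals (by induction), and with
$\tau$ and $\pair{-}{-}$ by~\eqref{eq:pair}. Each code is assembled from these
operations, the maps $\widetilde x$, and set formations. The index types of these
formations depend on the argument codes only through their decodings, which $\up$
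does not change. So~\eqref{eq:lift} moves $\up$ inward through every code, using
cases for $+$ and induction for the map $w$. For instance,
\[
  \up(\Pi^0\,x\,y)
  =\bigl\{\{\pair{\up(\widetilde x\,a)}{\up(\widetilde{(y\,a)}(s\,a))}\mid a\}
    \bigm| s\bigr\}
  =\Pi^0\,(\up x)\,(\up\circ y).
\]
Finally, two successive maps $\varphi$ compose to the direct one, by induction on
trees. The claim about the code of the smallest universe then follows
from~\eqref{eq:lift}.
\end{proof}

\section{\texorpdfstring{$\Vz$}{V0} as a strict category}
\label{sec:cat}

\begin{definition}[\citealp{GGMS24}]
The category $\Vcat$ has objects $\Vz$ and morphisms
$\Hom(x,y):=\El\,x\to\El\,y$, with the identities and composition of functions.
\end{definition}

Here ``category'' means a precategory in the sense of the HoTT Book. By
Proposition~\ref{prop:set}, both the objects and the morphisms of $\Vcat$ form
h-sets, and $\El$ is a full and faithful functor to the category of small h-sets.
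The object $\one^0$ is terminal. Nothing more is needed for the model, but the
categorical results of \citet{GGMS24} also follow at once.

\begin{corollary}
$\Vcat$ is locally cartesian closed and has finite coproducts. Given set
quotients, it has all finite colimits. The functor $\El$ preserves this structure.
\end{corollary}
\begin{proof}
In h-sets, the structure is given by the following types \citep{RS15}. The pullback
of $f$ and $g$ is $\sum_a\sum_b f\,a=g\,b$. Their exponential in the slice over $Z$
is $\sum_{z:Z}(\mathsf{fib}\,f\,z\to\mathsf{fib}\,g\,z)$, where
$\mathsf{fib}\,f\,z:=\sum_a f\,a=z$. Finite coproducts are given by $\zero$ and
$+$. The coequalizer of $f$ and $g$ is the quotient of their codomain by
$R\,b\,b':=\sum_a(f\,a=b)\times(g\,a=b')$. When the inputs have codes, so does each
of these types. Its code inherits the universal property, as $\El$ is full and
faithful.
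\end{proof}

\section{\texorpdfstring{$\Vz$}{V0} as a model of extensional type theory}
\label{sec:cwf}

\subsection{Categories with families and their connectives}

\begin{definition}
A \emph{CwF} is a category with a terminal object, equipped with an h-set valued
presheaf $\Ty$ and an h-set valued presheaf $\Tm$ on the category of elements of
$\Ty$. In addition, each $A:\Ty\,\Gamma$ has an object $\Gamma.A$ and equivalences,
natural in $\Delta$,
\[
  \Hom(\Delta,\Gamma.A)\simeq\sum_{\sigma:\Hom(\Delta,\Gamma)}\Tm(\Delta,A\sigma).
\]
\end{definition}

The presheaves may be large. By the Yoneda lemma, $\Gamma.A$ is functorial in
$(\Gamma,A)$. We write $\sigma^+:\Delta.A\sigma\to\Gamma.A$ for the map induced by
$\sigma$, and $(\mathsf{id},a):\Gamma\to\Gamma.A$ for the map induced by a term $a$.

A CwF \emph{supports} a connective if the formation, introduction and elimination
rules are interpreted by operations which commute with substitution and satisfy the
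equations of the connective. All equations are read as identifications. For $\Pi$,
$\Sigma$ and extensional identity types, this means type formers stable under
substitution, with equivalences natural in $\Gamma$:
\begin{align*}
  \Tm(\Gamma,\Pi\,A\,B)&\simeq\Tm(\Gamma.A,B),\\
  \Tm(\Gamma,\Sigma\,A\,B)&\simeq
     \textstyle\sum_{a:\Tm(\Gamma,A)}\Tm(\Gamma,B(\mathsf{id},a)),\\
  \Tm(\Gamma,\mathsf{Eq}\,A\,a\,b)&\simeq(a=b).
\end{align*}
An inductive type has its constructors, its dependent eliminator and its
computation rules \citep{ML82,Hofmann97}. A universe is a type $\mathsf{U}$ with an
operation $\mathsf{T}:\Tm(\Gamma,\mathsf{U})\to\Ty\,\Gamma$. It has a code for each
connective, which $\mathsf{T}$ sends to that connective. All of these commute with
substitution.

\subsection{The model on \texorpdfstring{$\Vcat$}{V}}

\begin{theorem}\label{thm:main}
The category $\Vcat$ is a CwF with
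\[
  \Ty\,\Gamma:=\El\,\Gamma\to\Vz,
  \qquad
  \Tm(\Gamma,A):=\prod_{\gamma:\El\,\Gamma}\El(A\,\gamma).
\]
It supports $\Pi$, $\Sigma$, extensional identity types, $\zero$, $\one$, $\two$,
$\N$, $+$ and $\W$, and also set quotients if the ambient theory has them. Each
universe $\U':\U$ gives a universe in the model closed under these connectives, and
nested universes give a cumulative hierarchy.
\end{theorem}
\begin{proof}
\emph{The CwF.} Types and terms form h-sets by Proposition~\ref{prop:set}.
Substitution is precomposition, which is definitionally functorial. Put
$\Gamma.A:=\Sigma^0\,\Gamma\,A$. Then $\El(\Gamma.A)\equiv\sum_\gamma\El(A\,\gamma)$,
and the required natural equivalence sends a map into this type to its two
components. In particular, $\sigma^+(\delta,a)\equiv(\sigma\,\delta,a)$.

\emph{Substitution.} Every operation below is \emph{pointwise}: its value at
$\gamma$ is a fixed expression in the values of its arguments at $\gamma$. For an
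argument $B$ over $\Gamma.A$, the value at $\gamma$ means $\lambda a.\,B(\gamma,a)$,
and likewise for longer extensions. A pointwise operation commutes definitionally
with precomposition. This gives all the substitution laws at once.

\emph{Type formers.} Apply the codes of Section~\ref{sec:universe} pointwise, as in
\[
  (\Pi\,A\,B)\,\gamma:=\Pi^0\,(A\,\gamma)\,(\lambda a.\,B(\gamma,a)),
  \qquad
  (\mathsf{Eq}\,A\,a\,b)\,\gamma:=\mathsf{Id}^0\,(A\,\gamma)\,(a\,\gamma)\,(b\,\gamma).
\]
Since decoding is definitional, a term of such a type is a function giving, at each
$\gamma$, an element of the corresponding ambient type. The equivalence for $\Pi$ is
then currying, and the one for $\Sigma$ takes components. The one for $\mathsf{Eq}$
is function extensionality, which is natural because both sides are h-propositions.

\emph{Inductive types.} For such a type $F$, apply the ambient constructors
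pointwise. A motive $C:\Ty(\Gamma.F)$ gives at $\gamma$ the ambient motive
$\lambda u.\,\El(C(\gamma,u))$. The other premises of the elimination rule are terms
whose types and contexts are built from $C$, $F$ and its arguments, using context
extension and $\Pi$. These decode definitionally. So the values of the premises at
$\gamma$ are exactly the premises of the ambient eliminator, which we apply. For
$\N$ this reads
\[
  \mathsf{ind}(C,z,s,n)\,\gamma:=
  \mathsf{ind}_{\N}\bigl(z\,\gamma,\ \lambda k\,c.\,s((\gamma,k),c),\ n\,\gamma\bigr).
\]
The computation rules hold at each $\gamma$, hence by function extensionality.

Set quotients are treated in the same way. Their eliminator has one more premise, an
equation between terms over an identification of types. At $\gamma$ this yields the
ambient premise, because any two identifications between the same codes agree. The
premise is an h-proposition, so the choice of its proof does not affect the
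substitution law.

\emph{Universes.} Let $\mathsf{U}$ be constant with value $\{\up x\mid x:\Vs\}$, so
that $\Tm(\Gamma,\mathsf{U})\equiv\El\,\Gamma\to\Vs$. Put
$\mathsf{T}\,a:=\up\circ a$. As $\El(\up x)\equiv\El\,x$, the codes of $\Vs$ can be
applied pointwise to terms of $\mathsf{U}$. By Proposition~\ref{prop:lift} and
function extensionality, $\mathsf{T}$ sends them to the type formers above. For
nested universes, apply the lifts and the universe codes pointwise. The same
proposition shows that lifts compose, commute with $\mathsf{T}$ and preserve codes.
\end{proof}

\section{Relationship to earlier work}
\label{sec:related}

\subsection{The original proof}

The statement of Theorem~\ref{thm:main}, the category $\Vcat$, the presheaves $\Ty$
and $\Tm$, and the use of set formation to obtain definitional decoding are due to
\citet{GGMS24}. Sections~\ref{sec:cat} and~\ref{sec:cwf} follow their plan and spell
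out the connectives that they only name. Some of our codes are different elements of
$\Vz$ from theirs, but they decode to the same types.

The simplification lies in what comes before. Their proof relies on the following
steps, none of which is needed here.
\begin{itemize}
\item Two characterizations of the identity types of $\Vinf$ \citep{Gylterud20} are
  used for the h-set property, for quotients and for universes. We use
  only~\eqref{eq:M} and its converse for iterative sets.
\item Wiener pairing and the graph map are shown to be embeddings in separate
  results, imported from \citet{GS23}. The first rests on several lemmas that follow
  $\mathsf{refl}$ through chains of equivalences. Lemma~\ref{lem:graph} replaces both
  results, and also yields the tags for coproducts, for which \citet{GGMS24} prove two
  more lemmas.
\item The von Neumann numerals require that no set is a member of itself and that
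  equivalent finite types have the same size. We reuse the injection
  $\one+\Vz\inj\Vz$.
\item Quotients go through a characterization of equivalence relations and a map
  defined by quotient recursion. We send a point to its fiber.
\item Lifting is shown to be an embedding on all trees. We need only that it is
  injective on iterative ones.
\end{itemize}
The arguments of \citet{GS23} are designed to work at every h-level. Ours are for
h-sets, which is all that the theorem involves.

\subsection{Classical ingredients}

Coding functions by graphs and quotients by equivalence classes is standard, and
graphs appear for $\Vz$ already in \citet{Gylterud18}. Our numerals are those of
\citet{Zermelo08}, and \citet{GS23} also allow other numerals than von Neumann's. The
pair in~\eqref{eq:pair} is a variant of that of \citet{Hausdorff14}, with the two
markers kept apart from the entries. Passing from a sum to a product by way of power
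sets is familiar from choice-free cardinal arithmetic, for example in the proof that
the generalized continuum hypothesis implies choice
\citep{Sierpinski47,KirstRech21}. Proposition~\ref{prop:set} is due to
\citet{Gylterud18}. Escard\'o and de Jong give further proofs that $\Vz$ is an h-set
in \citet{TypeTopology}, and we claim no novelty for deducing it from extensionality.
Our contribution is to state the graph lemma for large families and before pairing,
so that it produces the pairs as well as the functions.

\subsection{Other strict models}

\citet{AK16} obtain an h-set of codes by induction-recursion, which gives a different
category in a theory with that additional principle. \citet{NW26} build a CwF from any
comprehension category with a suitable universe, and recover the iterative set model
as an instance. Closure of the universe under the type formers is an input to their
construction, so it complements Section~\ref{sec:universe}. \citet{CS26} list iterative
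sets among the models of a cumulative Tarski hierarchy, where equations like those of
Proposition~\ref{prop:lift} are required.

\section{Conclusion and future work}

The closure of $\Vz$ under $+$, $\Sigma$, $\Pi$ and $\W$ comes from two facts: $\Vz$ has
room for one more point, and representable sums give representable products. Beyond
function extensionality, univalence enters only through Proposition~\ref{prop:set}.
Induction over iterative sets is needed only to see that they form a subtype of the
trees and to lift them between universes.

The proof has not been machine-checked, and formalizing it is a natural next step. It
would also be interesting to see whether a version of the graph lemma for truncated maps
shortens the corresponding constructions of \citet{GS23} at higher h-levels.

\begin{thebibliography}{99}

\bibitem[Aczel(1978)]{Aczel78}
P.~Aczel. The type theoretic interpretation of constructive set theory.
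In \emph{Logic Colloquium '77}, 55--66. North-Holland, 1978.

\bibitem[Altenkirch and Kaposi(2016)]{AK16}
T.~Altenkirch and A.~Kaposi. Type theory in type theory using quotient inductive types.
In \emph{POPL 2016}, 18--29.

\bibitem[Coquand and Sterbac(2026)]{CS26}
T.~Coquand and R.~Sterbac. From Tarski to Russell: bridging explicit and implicit
presentations of type theory. arXiv:2611.37388, 2026.

\bibitem[Dybjer(1996)]{Dybjer96}
P.~Dybjer. Internal type theory. In \emph{TYPES '95}, LNCS 1158, 120--134. Springer, 1996.

\bibitem[Escard\'o et~al.(n.d.)]{TypeTopology}
M.~H. Escard\'o and contributors. \emph{TypeTopology}. Agda library,
\url{https://github.com/martinescardo/TypeTopology}.

\bibitem[Gratzer et~al.(2024)]{GGMS24}
D.~Gratzer, H.~Gylterud, A.~M\"ortberg and E.~Stenholm. The category of iterative sets in
homotopy type theory and univalent foundations.
\emph{Mathematical Structures in Computer Science}, 2024. arXiv:2402.04893.

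\bibitem[Gylterud(2018)]{Gylterud18}
H.~R. Gylterud. From multisets to sets in homotopy type theory.
\emph{Journal of Symbolic Logic} 83(3):1132--1146, 2018.

\bibitem[Gylterud(2020)]{Gylterud20}
H.~R. Gylterud. Multisets in type theory.
\emph{Mathematical Proceedings of the Cambridge Philosophical Society} 169(1):1--18, 2020.

\bibitem[Gylterud and Stenholm(2023)]{GS23}
H.~R. Gylterud and E.~Stenholm. Univalent material set theory. arXiv:2312.13024, 2023.

\bibitem[Hausdorff(1914)]{Hausdorff14}
F.~Hausdorff. \emph{Grundz\"uge der Mengenlehre}. Veit, Leipzig, 1914.

\bibitem[Hofmann(1997)]{Hofmann97}
M.~Hofmann. Syntax and semantics of dependent types.
In \emph{Semantics and Logics of Computation}, 79--130. Cambridge University Press, 1997.

\bibitem[Kirst and Rech(2021)]{KirstRech21}
D.~Kirst and F.~Rech. The generalised continuum hypothesis implies the axiom of choice in
Coq. In \emph{CPP 2021}.

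\bibitem[Martin-L\"of(1982)]{ML82}
P.~Martin-L\"of. Constructive mathematics and computer programming.
In \emph{Logic, Methodology and Philosophy of Science VI}, 153--175. North-Holland, 1982.

\bibitem[Najmaei and van~der Weide(2026)]{NW26}
N.~Najmaei and N.~van~der Weide. A general construction of strict models in HoTT.
arXiv:2610.28370, 2026.

\bibitem[Rijke and Spitters(2015)]{RS15}
E.~Rijke and B.~Spitters. Sets in homotopy type theory.
\emph{Mathematical Structures in Computer Science} 25(5):1172--1202, 2015.

\bibitem[Sierpi\'nski(1947)]{Sierpinski47}
W.~Sierpi\'nski. L'hypoth\`ese g\'en\'eralis\'ee du continu et l'axiome du choix.
\emph{Fundamenta Mathematicae} 34:1--5, 1947.

\bibitem[Univalent Foundations Program(2013)]{HoTT13}
The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent Foundations of
Mathematics}. Institute for Advanced Study, 2013.

\bibitem[Zermelo(1908)]{Zermelo08}
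E.~Zermelo. Untersuchungen \"uber die Grundlagen der Mengenlehre~I.
\emph{Mathematische Annalen} 65:261--281, 1908.

\end{thebibliography}

\end{document}
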